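\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tor}{\mathbf{T}}
\newcommand{\Dn}{\Delta_n}
\newcommand{\gh}{\hat{g}}
\newcommand{\Ai}{A_{\mathrm{inc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[2]{\left\lbrace\, #1 \;\middle|\; #2 \,\right\rbrace}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A Short Proof of the Persistence of Weak Chimeras]{A Short Proof of the Persistence of Weak Chimeras in Two Populations of Phase Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Identical oscillators that are identically coupled need not share an average frequency. A weak chimera is an invariant set on which some of them do and others do not. Bick and Ashwin showed that any sufficiently stable or unstable incoherent state of one population gives rise to weak chimeras in two weakly coupled populations, once the coupling function is suitably changed. We give a short direct proof of their theorem. An explicit coupling function speeds up the synchronized state and leaves the vector field near the incoherent state exactly as it was. The theorem then follows from three open conditions, which have to be checked only for the uncoupled system.
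\end{abstract}

\maketitle

\section{Introduction}

Networks of identical phase oscillators can split spontaneously into a coherent and an incoherent part~\cite{KB, AS}. To make such chimera states accessible to proof in finite networks, Ashwin and Burylko~\cite{AB} defined weak chimeras in terms of average frequencies. They constructed examples by weakly coupling two populations that rotate at different speeds. In the smallest example, the weak chimera persists because it is a hyperbolic periodic orbit in the phase differences.

A single population can also be chaotic~\cite{BTPRA}, and then continuation of periodic orbits is not enough. Bick and Ashwin~\cite[Theorem~3]{BA} proved a persistence theorem that allows arbitrary dynamics in the incoherent population and asks only for a Lyapunov function. Their proof rests on five auxiliary results. Three concern absorbing regions and invariant sets under nonautonomous forcing (Lemma~1, Proposition~1 and Theorem~1 there), one estimates frequency intervals under such forcing (Lemma~2), and one concerns changes of the coupling function near zero (Lemma~3). Bick~\cite{B} later treated two incoherent populations. He separates their frequencies by adding different constants to the coupling function on different arcs, fixes this function before the coupling strength, and takes the persistence of invariant sets from~\cite{BA}. We know of no other proof in this generality.

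Here we prove the theorem of Bick and Ashwin without any of these auxiliary results. We keep their plan of detuning the synchronized population through the value of the coupling function at zero and then taking the limit set of a confined orbit. Two things make it short. First, the added constants can be balanced so that they cancel exactly in the incoherent population. The given Lyapunov function then applies unchanged, with no case distinction and no rotating frame. Second, the frequency gap and the confinement can both be expressed as open conditions on compact sets. Hence no estimate for the coupled system is needed, and the coupling strength enters through a single appeal to continuity. Confining orbits by means of a time-one map is a classical device in the theory of attractors; see for example~\cite{Conley}.

Section~\ref{sec:Prelims} sets up the equations and recalls the definitions. Section~\ref{sec:Main} contains the theorem and its proof, followed by a variant for coupling without symmetry. We close with a brief discussion.

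\section{Weak chimeras in two populations of phase oscillators}
\label{sec:Prelims}

\subsection{One population}

Let $n\geq 2$, let $\Tor=\R/2\pi\Z$, and let $g:\Tor\to\R$ be a smooth coupling function. A globally coupled population with phases $y\in\Tor^n$ obeys
\begin{equation}\label{eq:One}
\dot y_k = F^{(g)}_k(y) := \frac{1}{n}\sum_{j=1}^n g(y_k-y_j), \qquad k=1,\dotsc,n.
\end{equation}
As in~\cite{BA}, the common intrinsic frequency has been set to zero. Write
\[
\Dn=\set{y}{y_1=\dotsb=y_n},\qquad
\C=\set{y}{y_1<\dotsb<y_n<y_1+2\pi}
\]
for the synchronized states and the canonical invariant region in~$\Tor^n$. The phases of a point of~$\C$ are pairwise distinct. The open $\delta$-neighborhood of a set~$A$ is denoted by~$B_\delta(A)$.

\begin{defn}[\cite{BA}]
A nonempty compact forward invariant set~$A$ of~\eqref{eq:One} is \emph{sufficiently stable} if there is a differentiable function $V\geq 0$ on an open neighborhood of~$A$ with $V=0$ on~$A$ and $V'\cdot F^{(g)}<0$ off~$A$. It is \emph{sufficiently unstable} if this holds for~$-F^{(g)}$. In either case $V$ is called a \emph{Lyapunov function} for~$A$.
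\end{defn}

Every zero of~$V$ is a minimum, so $V'$ vanishes there. Therefore $V>0$ off~$A$. Moreover, along solutions (run backward in the unstable case) $V$ never increases, and it decreases strictly while it is positive.

\subsection{Two populations}

Two copies of~\eqref{eq:One} coupled with strength~$\e$ give the system
\begin{equation}\label{eq:Two}
\begin{aligned}
\dot x_k &= F^{(g)}_k(x)+\frac{\e}{n}\sum_{j=1}^n g(x_k-y_j),\\
\dot y_k &= F^{(g)}_k(y)+\frac{\e}{n}\sum_{j=1}^n g(y_k-x_j)
\end{aligned}
\end{equation}
on~$\Tor^{2n}$. On $\Dn\times\Tor^n$ we have $\dot x_1=\dotsb=\dot x_n$, so this torus is invariant for all~$g$ and~$\e$.

Let $D$ be a compact forward invariant set of~\eqref{eq:Two}, and let $\psi$ be one of the $2n$ phases or a difference of two of them. The \emph{frequency interval} of~$\psi$ on~$D$ is
\[
\Omega_\psi(D)=\left[\,\inf_{p\in D}\liminf_{T\to\infty}\frac1T\int_0^T\dot\psi\,\ud t,\ \
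\sup_{p\in D}\limsup_{T\to\infty}\frac1T\int_0^T\dot\psi\,\ud t\,\right],
\]
where the integrals are taken along the solution starting at~$p$.

\begin{defn}[\cite{AB, BA}]
A nonempty, compact, connected, chain-recurrent, forward invariant set~$D$ is a \emph{weak chimera} if three distinct oscillators, with phases $\psi,\chi,\zeta$, satisfy
\[
\Omega_{\psi-\chi}(D)=\{0\}\qquad\text{and}\qquad\Omega_\psi(D)\cap\Omega_\zeta(D)=\emptyset.
\]
\end{defn}

The topological requirements in this definition are modeled on the following classical fact~\cite{Conley, FS}, which is also used in~\cite{AB, BA}.
\begin{enumerate}
\item[(L)] For a flow on a compact metric space, the $\omega$-limit set and the $\alpha$-limit set of any point are nonempty, compact, connected, invariant and chain-recurrent.
\end{enumerate}

\section{Persistence of weak chimeras}
\label{sec:Main}

\subsection{Symmetrically coupled populations}

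The following is~\cite[Theorem~3]{BA}. We have added the last sentence, which records that the dynamics of the incoherent population are retained.

\begin{thm}\label{thm:Main}
Let $\Ai\subset\C$ be compact, forward invariant, and sufficiently stable or sufficiently unstable for~\eqref{eq:One}, and let $\delta>0$ satisfy $\overline{B_\delta(\Ai)}\subset\C$. Then there are a smooth coupling function~$\gh$ and an $\e_0>0$ such that, for every $0\leq\e<\e_0$, system~\eqref{eq:Two} with coupling function~$\gh$ has a weak chimera $A_\e\subset\Dn\times B_\delta(\Ai)$. Moreover, $F^{(\gh)}=F^{(g)}$ on~$B_\delta(\Ai)$.
\end{thm}

\begin{proof}
\emph{The coupling function.}
The differences $y_k-y_j$ with $j\neq k$ and $y\in\overline{B_\delta(\Ai)}$ form a compact subset of $\Tor\setminus\{0\}$. Take a smooth $\beta:\Tor\to\R$ that vanishes on this set and has $\beta(0)=1$. Fix $M>\max|g|$ and put
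\begin{equation}\label{eq:ghat}
\gh = g+2M(n\beta-1).
\end{equation}
For $y\in B_\delta(\Ai)$ we have $\sum_j\big(n\beta(y_k-y_j)-1\big)=n-n=0$. Hence, for such~$y$ and for $x\in\Dn$,
\begin{equation}\label{eq:Gap}
F^{(\gh)}_k(y)=F^{(g)}_k(y)<M<g(0)+2M(n-1)=F^{(\gh)}_k(x).
\end{equation}
From now on~\eqref{eq:Two} has coupling function~$\gh$. Let $\Phi^\e_t$ be its flow on $\Dn\times\Tor^n$, run backward if $\Ai$ is sufficiently unstable.

\smallskip
\emph{The uncoupled system.}
Let $V$ be a Lyapunov function for~$\Ai$. Choose an open set $U\supset\Ai$ whose closure lies in~$B_\delta(\Ai)$ and in the domain of~$V$. Fix $0<m<\min_{\partial U}V$ and set
\[
K=\set{y\in\overline U}{V(y)\leq m},\qquad O=\set{y\in U}{V(y)<m}.
\]
Then $K$ is compact, $O$ is open, and $\Ai\subset O\subset K\subset U$. For $\e=0$ we have
\begin{enumerate}[(a)]
\item the velocities in~\eqref{eq:Two} satisfy $\dot y_1<M<\dot x_1$ on $\Dn\times\overline U$;
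\item $\Phi^\e_t(\Dn\times K)\subset\Dn\times U$ for all $t\in[0,1]$;
\item $\Phi^\e_1(\Dn\times K)\subset\Dn\times O$.
\end{enumerate}
Indeed, (a) is~\eqref{eq:Gap}. Also by~\eqref{eq:Gap}, the $y$-equation agrees with~\eqref{eq:One} near~$\overline U$. So along~$\Phi^0$, as long as $y\in\overline U$, the value $V(y)$ never increases and decreases strictly while positive. If it starts at or below~$m$, then $y$ cannot reach~$\partial U$, and $V(y)<m$ at time one. This gives (b) and~(c).

\smallskip
\emph{Weak coupling.}
Each of (a), (b), (c) says that a map, jointly continuous in its argument and in~$\e$, sends a fixed compact set into a fixed open subset of $\R^2$ or of $\Dn\times\Tor^n$. So there is an $\e_0>0$ such that all three hold for $|\e|<\e_0$.

For such~$\e$ take any $p\in\Dn\times K$. By~(c) and induction, $\Phi^\e_t(p)\in\Dn\times K$ for $t=0,1,2,\dotsc$. By~(b), $\Phi^\e_t(p)\in\Dn\times U$ for all $t\geq 0$. The limit set~$A_\e$ of this orbit thus lies in $\Dn\times\overline U\subset\Dn\times B_\delta(\Ai)$. It is an $\omega$- or $\alpha$-limit set of~\eqref{eq:Two}, so it has the properties listed in~(L). On~$A_\e$ we have $x_1=x_2$, whence $\Omega_{x_1-x_2}(A_\e)=\{0\}$. By~(a), $\max_{A_\e}\dot y_1<M<\min_{A_\e}\dot x_1$. Time averages lie between minimum and maximum, so $\Omega_{y_1}(A_\e)$ and $\Omega_{x_1}(A_\e)$ are disjoint. Hence $A_\e$ is a weak chimera.
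\end{proof}

\begin{rem}
Even the appeal to~(L) can be avoided. By Zorn's lemma the nonempty compact invariant set~$A_\e$ contains a minimal one. A minimal set is the orbit closure and the $\omega$-limit set of each of its points. It is therefore connected and consists of recurrent, hence chain-recurrent, points. The frequency argument applies to it unchanged.
\end{rem}

\begin{rem}
The sum in~\eqref{eq:One} contains the term $j=k$. A change of~$g$ near zero alone, as in~\cite[Lemma~3]{BA}, therefore preserves the vector field near~$\Ai$ only up to a uniform rotation. The constant $-2M$ in~\eqref{eq:ghat} cancels this rotation. It changes all $2n$ velocities in~\eqref{eq:Two} by the same amount, so the phase differences evolve exactly as they do for $g+2Mn\beta$. Since $\beta$ may have arbitrarily small support, the latter is a local modification of~$g$ of the kind used in~\cite{BA}. The slope $\beta'(0)$ is unconstrained, so $\gh'(0)$ can be prescribed as well.
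\end{rem}

\subsection{Coupling without symmetry}

The proof used only that $V$ is continuous, vanishes exactly on~$\Ai$, and decreases along orbits in the sense stated. For this reason it also yields the existence assertion of the companion result~\cite[Theorem~4]{BA}. We do not consider the stability of the resulting sets.

\begin{cor}
In the setting of Theorem~\ref{thm:Main}, suppose that $\Dn$ and~$\Ai$ are both sufficiently stable or both sufficiently unstable for~\eqref{eq:One}. Then there is a smooth~$\gh$ such that, for any Lipschitz maps $Y_1,Y_2:\Tor^{2n}\to\R^n$ and all sufficiently small~$\e$, the system
\[
\dot x=F^{(\gh)}(x)+\e Y_1(x,y),\qquad \dot y=F^{(\gh)}(y)+\e Y_2(x,y)
\]
has a weak chimera in $B_\delta(\Dn\times\Ai)$.
\end{cor}

\begin{proof}
Use~\eqref{eq:ghat} with $\beta=1$ near zero, and write $\one=(1,\dotsc,1)$. Near~$\Dn$ we have $F^{(\gh)}=F^{(g)}+2M(n-1)\one$, so the two flows differ there by a common shift of all phases. Let $V_0$ be a Lyapunov function for~$\Dn$ and put $W(x)=\int_0^{2\pi}V_0(x+s\one)\,\ud s$. Common shifts preserve~$W$ and map solutions of~\eqref{eq:One} to solutions. Hence, for $\e=0$, the function $W(x)+V(y)$ has the three properties just listed, with $\Dn\times\Ai$ in place of~$\Ai$.

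Now repeat the last two steps of the proof above in~$\Tor^{2n}$ with this function, replacing $\Dn\times U$ by a small neighborhood of $\Dn\times\Ai$. On the resulting limit set $\Omega_{x_1}$ and~$\Omega_{y_1}$ are disjoint as before. Since $y\in\C$ there, a continuous lift of $y_1-y_2$ never meets~$2\pi\Z$. It is thus bounded, and $\Omega_{y_1-y_2}=\{0\}$.
\end{proof}

\section{Discussion}

In~\cite{BA} each population is regarded as a nonautonomous forcing of the other, and absorbing regions and frequency intervals are then estimated separately under that forcing. Those results cover general bounded forcing, which is more than Theorem~\ref{thm:Main} requires. System~\eqref{eq:Two} is a continuous family of autonomous flows on a compact torus, and once $\gh$ is fixed by~\eqref{eq:ghat}, everything can be read off at $\e=0$. In particular, the argument needs no smooth boundary, no bound on~$V'$, and no bound on the coupling terms.

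Because $F^{(\gh)}=F^{(g)}$ near~$\Ai$, the uncoupled flow near $\Dn\times\Ai$ in $\Dn\times\Tor^n$ is the product of a rigid rotation and the original flow. Any positive Lyapunov exponent on~$\Ai$ is therefore present at $\e=0$. Its survival for $\e>0$ is supported numerically in~\cite{BA}. It is not part of the theorem proved there, and we make no claim about it.

\end{document}
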